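\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theo}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{poslem}{Positivity lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\let\ov\overline
\let\wt\widetilde

\begin{document}

\title{M-tame polynomials which are not cohomologically tame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct polynomials, with any prescribed Milnor number, which are M-tame and have vanishing cycles at infinity in every compactification. Thus M-tameness does not imply cohomological tameness. This answers one direction of a question of N\'emethi and Sabbah.
\end{abstract}
\maketitle

\section*{Introduction}
Consider a nonconstant regular function $f$ with finitely many critical points on a connected affine manifold $U$, and write $\mu(f)$ for its total Milnor number. The Hodge theory of $f$, including the semicontinuity of its spectrum at infinity, is developed in \cite{Sab06,NS} under either of two hypotheses.

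The function is {\em cohomologically tame} if one can find an open embedding $j:U\hookrightarrow X$ into a quasi-projective variety, and a proper map $\ov f:X\to\CC$ extending $f$, such that $\phi_{\ov f-c}(j_!\QQ_U)$ vanishes along $X-U$ for every $c\in\CC$.

It is {\em M-tame} if one can find a closed algebraic embedding $\iota:U\to\CC^K$ with the following property: for every $\eta>0$, all sufficiently high levels of $\delta=\Vert\iota\Vert^2$ are transversal to the fibres $f^{-1}(t)$, $|t|\leq\eta$. This is the definition of \cite{NS}, which extends that of \cite{NZ}.

N\'emethi and Sabbah \cite{NS} ask whether either hypothesis implies the other; see also \cite[\S8]{Sab06}, and \cite[\S6.5]{Sab23} for a recent account. In applications the two have been checked separately \cite{GMS}. For polynomials, both follow from Malgrange's condition, which by Parusi\'nski \cite{Par} amounts to cohomological tameness for the standard compactification. P\u aunescu and Zaharia \cite{PZ} found M-tame polynomials which violate Malgrange's condition, but theirs become cohomologically tame in another compactification. The difficulty is to exclude all compactifications at once.

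\medskip
On $\CC^4$, with coordinates $(x,y,u,v)$, put
$$
z=u^7v^8,\qquad a=1+xz,\qquad b=1+yz,\qquad p=\frac{a^2-b^3}{z}.
$$
Then $p$ is a polynomial, and it takes the value $1$ at $o=(2,1,1,1)$. Define a polynomial on $\CC^5=\CC^4\times\CC$ by
$$
F(w,s)=\frac{p(o+sw)-1}{s}.
$$

\begin{theo}\mbox{}
\begin{enumerate}
\item The map $F:\CC^5\to\CC$ is a trivial $C^\infty$ fibration with fibre $\RR^8$.
\item For every $\mu\geq0$ there is a dominant polynomial map $\pi:\CC^N\to\CC^5$ such that $F\circ\pi$ is M-tame and $\mu(F\circ\pi)=\mu$. For $\mu=0$ one can take a linear projection.
\item If $U$ is a connected affine manifold and $\pi:U\to\CC^5$ is any dominant morphism, then $F\circ\pi$ is not cohomologically tame.
\end{enumerate}
In particular, there are M-tame polynomials of every Milnor number which are not cohomologically tame.
\end{theo}

Together with Parusi\'nski's theorem, this gives:

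\begin{cor}
Although $F$ is a trivial fibration, it violates Malgrange's condition in every system of polynomial coordinates, even after any number of variables has been added.
\end{cor}

We do not decide whether cohomological tameness implies M-tameness. Also, the embedding $\iota$ which we construct is not linear, so the theorem makes no claim about the Euclidean distance of $\CC^N$ itself.

\medskip
The proof is completed in \S\ref{secproof}. It rests on two independent facts. The first (\S\S\ref{sechyp}--\ref{secM}) is that M-tameness is flexible: after adding variables, a function supplied by the $s$-cobordism theorem can be turned into a distance function. The second (\S\ref{secpos}) is that cohomological tameness is rigid. It passes to general linear sections, and for a family of surfaces the Bogomolov--Miyaoka--Yau inequality shows that no component of log general type can escape to infinity.

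Several ingredients come from elsewhere. The polynomial $p$ is a variant of those of tom Dieck and Petrie \cite{tDP}, and the coprime exponents in $z$ produce multiple fibres in the sense of Campana \cite{Cam}. The passage from $p$ to $F$ is the hyperbolic modification of Petrie and tom Dieck; that it yields fibres diffeomorphic to Euclidean space is a theorem of tom Dieck (see \cite{Zai}). Adding variables is suggested by the flexibility of subcritical Stein manifolds \cite{CE}, and is done here with Jouanolou's device \cite{Jou}. Euler characteristic formulas on log minimal degenerations of surfaces go back at least to Ohno \cite{Ohn}.

\section{A contractible hypersurface}\label{sechyp}
Put $G=p-1$ and $Z=G^{-1}(0)\subset\CC^4$.

\begin{lem}
The differential $dG$ does not vanish on $Z$, and $Z$ is contractible. The inclusion of a meridian of $Z$ in $\CC^4-Z$ is a homotopy equivalence.
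\end{lem}

\begin{proof}
We have $\partial_xp=2a$ and $\partial_yp=-3b^2$, and $a=b=0$ implies $p=0$. So $Z$ is smooth and $(u,v):Z\to\CC^2$ is a submersion. Over $\{uv=0\}$ this map is a product, with fibre the line $2x-3y=1$.

Let $Z^\circ$ be the part of $Z$ over the torus $uv\neq0$, and let $\Gamma\subset\CC^2$ be the curve $a^2=b^3$. The monomials $z$ and $uv$ are coordinates on this torus, and $z=a^2-b^3$ on $Z$. Hence $(a,b,uv)$ is an isomorphism $Z^\circ\simeq(\CC^2-\Gamma)\times\CC^*$. The map $a^2-b^3:\CC^2-\Gamma\to\CC^*$ is an isomorphism on integral homology, since $\CC^2-\Gamma$ retracts onto a knot complement. Thus $Z\to\CC^2$ is a homology isomorphism over each stratum of the coordinate cross, and the Gysin sequences show that $Z$ is acyclic.

The group $\pi_1(Z)$ is a quotient of $\pi_1(Z^\circ)=\pi_1(\CC^2-\Gamma)\times\ZZ$. Near a point of $Z$ with $u=v=0$, small loops around $u=0$ and $v=0$ have classes $(\gamma^7,1)$ and $(\gamma^8,1)$, where $\gamma$ is a meridian of $\Gamma$ near $(1,1)$. Both die in $Z$, hence so do $\gamma$ and the factor $\ZZ$. As $\gamma$ normally generates the knot group, $Z$ is simply connected, and therefore contractible.

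Finally, $p$ is homogeneous of degree $1$ for the weights $(1,1,1,-1)$, so it is a trivial fibration over $\CC^*$ with fibre $Z$. It follows that $\{\operatorname{Re}p<1\}$ has the homotopy type of $\CC^4$. The space $\CC^4-Z$ is the union of this contractible set and of the product of $Z$ with a punctured half-plane, and these two sets have contractible intersection. This gives the last assertion.
\end{proof}

From now on $q=(q_1,\dots,q_4)$ denotes affine coordinates on $\CC^4$, centred at $o$, in which $G=q_1+O(|q|^2)$. After the corresponding linear change of $w$ we have $F(w,s)=G(sw)/s$ and $F(w,0)=w_1$. For $s\neq0$ we can use $(q,s)=(sw,s)$ as coordinates on $\CC^5$, and then $F=G(q)/s$. These two formulas show that $F$ has no critical point.

\begin{prop}
There is a $C^\infty$ function $\psi$ on $\CC^4$, equal to $\log(1+|q|^2)$ near $0$ and outside a compact set, such that $0$ is the only critical point of $\psi$ and of $\psi_{|Z}$.
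\end{prop}

\begin{proof}
Choose $0<r_0\ll1\ll r_1$ such that the spheres $|q|=r$ are transversal to $Z$ for $r\leq r_0$ and for $r\geq r_1$. Let $A$ be the shell $r_0\leq|q|\leq r_1$, let $A'=A\cap Z$, and let $A''$ be the complement in $A$ of an open tubular neighbourhood of $A'$. The inner end of $(A,A')$ is the standard pair $(S^7,S^5)$. Moreover $A'$ and $A''$ have the homotopy types of $Z-\{0\}$ and $\CC^4-Z$. By the lemma, each of them deformation retracts onto its inner end.

The function $|q|^2$ is strictly plurisubharmonic on $Z$. So a small perturbation of $-|q|^2$ has no critical point on $A$, and is a Morse function on $A'$ with all indices $\geq3$. Therefore $A'$ is built from its outer end with handles of index $\geq3$, and $A''$ with handles of index $\geq4$ (see \cite[prop.~6.2.1]{GoS}). In both cases the outer end has the same fundamental group as the whole.

By duality, $A'$ is a simply connected $h$-cobordism of dimension $6$. It is thus a product, and so is its tubular neighbourhood. By duality again, $A''$ is an $h$-cobordism of dimension $8$ relative to its lateral boundary, with fundamental group $\ZZ$. Since $\operatorname{Wh}(\ZZ)=0$, the $s$-cobordism theorem \cite{Mil} extends the product structure over $A''$. Hence $(A,A')\simeq(S^7,S^5)\times[0,1]$. The projection to the interval, adjusted on collars of the two ends, gives $\psi$.
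\end{proof}

\section{M-tame polynomials}\label{secM}
We begin by making $\psi$ algebraic.

\begin{lem}
There are an integer $d\geq0$ and a basis $(A_i)$ of the polynomials of degree $\leq d+1$ on $\CC^4$ such that the function
$$
\rho=\frac{\sum_i|A_i(q)|^2}{(1+|q|^2)^d}
$$
has a nondegenerate local minimum at $0$ and has the following property. For every $\varepsilon>0$ there is a constant $C$ such that each point $q$ with $|q|\geq\varepsilon$ carries a real tangent vector $\xi$ with
\begin{equation}\tag{$*$}
\xi(\log\rho)=1,\qquad|\xi(\log|q|^2)|\leq C,\qquad|dG(\xi)|\leq C|G(q)|.
\end{equation}
\end{lem}

\begin{proof}
The function $\theta_0=e^\psi/(1+|q|^2)$ extends to a positive $C^\infty$ function on $\PP^4$. Let $\hat q=(1,q)$. By the Weierstrass theorem we can approximate $\theta_0$ in $C^2(\PP^4)$ by $\theta=Q/|\hat q|^{2(d+1)}$, where $Q$ is real and bihomogeneous of bidegree $(d+1,d+1)$. Subtracting a small term $\operatorname{Re}\ell(q)/(1+|q|^2)$ with $\ell$ linear, we arrange that $d\theta(0)=0$.

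By Quillen's theorem \cite{Qui}, the product of the positive form $Q$ with a high power of $|\hat q|^2$ has a positive definite matrix of coefficients. After increasing $d$ we may thus write $Q=\sum|A_i|^2$ for a basis $(A_i)$. Then $\rho=(1+|q|^2)\theta$.

Choose a smooth compactification of $\CC^4$ dominating $\PP^4$, on which the boundary and the closure of $Z$ together form a normal crossing divisor. Near a boundary point, take coordinates $t_1,\dots,t_4$ adapted to this divisor, with boundary $t_1\cdots t_k=0$. Then $G$ is a unit times a Laurent monomial. Up to $C^\infty$ functions, both $\log|q|^2$ and $\log\rho$ are equal to $-\sum_{i\leq k}n_i\log|t_i|^2$, with $n_i>0$.

Let $\xi$ generate the real flow $t_1\mapsto e^{-r}t_1$. Then $dG(\xi)/G$ and $\xi(\log|q|^2)$ are bounded. Moreover $\xi(\log\rho)=2n_1+O(|t_1|)$, with a constant which depends only on the $C^1$ norm of $\log\theta$. After normalizing $\xi$, we get $(*)$ outside a ball which does not depend on the approximation $\theta$.

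If $\theta$ is close enough to $\theta_0$, the only critical point of $\rho$ and of $\rho_{|Z}$ in this ball is the nondegenerate minimum $0$. Near any other point there is then a vector field $\xi$ with $\xi(\log\rho)=1$. Near a point of $Z$ it can be chosen tangent to the levels of $G$. We conclude by compactness.
\end{proof}

For an integer $M$, define a proper function on $\CC^5$ by
$$
\Phi(w,s)=\rho(sw)^M(1+|w|^2+|s|^2).
$$

\begin{prop}
For $M$ large there is a constant $C'$ such that, for every $t\in\CC$, the critical points of $\Phi$ on $F^{-1}(t)$ satisfy $|w|+|s|\leq C'|t|$.
\end{prop}

\begin{proof}
Consider first the region $|sw|\leq\varepsilon$, where $\varepsilon$ will be chosen independently of $M$. Near $0\in\CC^4$ we use the coordinates $q'=(G,q_2,q_3,q_4)$, so that $q_1=q'_1+\beta(q')$ with $\beta=O(|q'|^2)$. Put $w'=(F,w_2,w_3,w_4)$. Then $(w',s)$ are local coordinates on the region, and
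$$
q'=sw',\qquad w_1=F+\beta(sw')/s.
$$
In these coordinates, let $\xi_1$ generate the real dilations of $s$, and $\xi_2$ those of $(w_2,w_3,w_4)$. Both fields are tangent to the fibres of $F$, and $\xi_i(w_1)=O(|q'||w'|)$. For $\varepsilon$ small we therefore have $|w|\leq2|w'|$ and
\begin{align*}
\xi_1(|w|^2+|s|^2)&\geq2|s|^2-\tfrac14|w'|^2,\\
\xi_2(|w|^2+|s|^2)&\geq2(|w'|^2-|F|^2)-\tfrac14|w'|^2.
\end{align*}

On functions of $q'$, the field $\xi_1$ acts as the Euler field, and $\xi_2$ as the Euler field of the last three coordinates. The minimum of $\rho$ at $0$ is nondegenerate. So for $\varepsilon$ small we have $\xi_1\rho\geq0$, and there is $\kappa\in{}]0,1/2]$ such that $(\xi_1+\xi_2)\rho\geq0$ whenever $|F|\leq\kappa|w'|$.

It follows that $\xi_1\Phi>0$ if $|s|>|w'|$, and that $(\xi_1+\xi_2)\Phi>0$ if $|F|<\kappa|w'|$. A critical point in this region thus satisfies $|s|\leq|w'|\leq|F|/\kappa$.

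On the region $|sw|\geq\varepsilon$ we use the coordinates $(q,s)$. Lift a vector $\xi$ satisfying $(*)$ to
$$
\wt\xi=\bigl(\xi,\;s\,dG(\xi)/G\bigr),
$$
where the second component is taken to be $0$ if $G(q)=0$. Then $dF(\wt\xi)=0$ and $|\wt\xi(\log|s|^2)|\leq2C$. As $|w|=|q|/|s|$, we also have $|\wt\xi(\log|w|^2)|\leq3C$. Hence $\wt\xi(\log\Phi)\geq M-3C$, which is positive for $M>3C$.
\end{proof}

We fix such an $M$. The function $\Phi$ is not a sum of squared moduli of polynomials, but it is the fibrewise minimum of such a sum. This gives:

\begin{cor}
For some $k$, the polynomial $F$ is M-tame as a function on $\CC^5\times\CC^k$.
\end{cor}

\begin{proof}
Write $(1+|q|^2)^{dM}=\sum_{j=0}^k|B_j(q)|^2$, where the $B_j$ are multiples of monomials and $B_0=1$. Set
$$
J=\Bigl\{(w,s,\zeta)\in\CC^5\times\CC^{k+1}\Bigm|\sum\nolimits_j\zeta_jB_j(sw)=1\Bigr\}.
$$
Solving for $\zeta_0$ identifies $J$ with $\CC^5\times\CC^k$. Let $\iota$ be the map on $J$ whose components are all the products
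$$
A_{i_1}(sw)\cdots A_{i_M}(sw)\cdot\ell\cdot\zeta_j,\qquad\ell\in\{1,w_1,\dots,w_4,s\}.
$$
Then
$$
\delta=\Vert\iota\Vert^2=\Bigl(\sum\nolimits_i|A_i(sw)|^2\Bigr)^M(1+|w|^2+|s|^2)\,|\zeta|^2.
$$
On the affine space lying over $(w,s)$, the function $\delta$ has a single critical point. It is the minimum $\zeta_j=\ov{B_j}/\sum|B_i|^2$, and there $\delta=\Phi(w,s)$.

The constant $1$ lies in the span of the $A_i$, so the functions $\ell\zeta_j$ are linear combinations of components of $\iota$. Since $\zeta\neq0$ on $J$, the map $\iota$ is an injective immersion. It is proper, because $\delta\geq\Phi$ and $\delta/|\zeta|^2$ is bounded below by a positive constant. So $\iota$ is a closed embedding.

A critical point of $\delta$ on $\{F=t\}\subset J$ lies on the section formed by the fibrewise minima. It therefore projects to a critical point of $\Phi$ on $F^{-1}(t)\subset\CC^5$, with the same critical value. By the proposition, these values are bounded when $t$ is.
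\end{proof}

It remains to create a critical point.

\begin{lem}
Let $f$ be an M-tame polynomial without critical points on $\CC^{n+1}$. Write the coordinates as $(g_0,g)$ with $g\in\CC^n$, and assume that $f=g_0$ on the line $g=0$. For $\mu\geq1$ put
$$
U=\{(g_0,g,h,r)\in\CC^{n+1}\times\CC^n\times\CC\mid f(g_0,g)=h\cdot g+r^{\mu+1}\}.
$$
Then $U\simeq\CC^{2n+1}$, the projection $U\to\CC^{n+1}$ is dominant, and the pull-back of $f$ to $U$ is M-tame with Milnor number $\mu$.
\end{lem}

\begin{proof}
Write $f=g_0+\varphi\cdot g$, where $\varphi$ is a vector of polynomials. With $h'=h-\varphi$, the equation of $U$ becomes $g_0=h'\cdot g+r^{\mu+1}$. So $(g,h',r)$ are coordinates on $U$. Dominance is clear.

The fibre of $U$ over $t$ is the hypersurface $h\cdot g+r^{\mu+1}=t$ in $f^{-1}(t)\times\CC^n\times\CC$. On $f^{-1}(t)$ the map $g$ has a single zero, and it is a system of local coordinates there. Hence the only critical point on $U$ is the origin, and it has type $A_\mu$.

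Let $\delta$ be a squared distance for which $f$ is M-tame. For $m\geq2$, the function $\delta'=\delta+\delta^m+|h|^2+|r|^2$ is the squared distance of a closed embedding of $U$. At a critical point of $\delta'$ on the smooth part of the fibre over $t$, there is $\lambda\in\CC$ with
\begin{equation}\tag{$**$}
\ov h=\lambda g,\qquad\ov r=(\mu+1)\lambda r^\mu,\qquad(1+m\delta^{m-1})\,\partial\delta=|\lambda|^2\,\partial|g|^2.
\end{equation}
Here $\partial$ is taken along $f^{-1}(t)\subset\CC^{n+1}$. The first two equations give $\lambda t=|h|^2+|r|^2/(\mu+1)$, hence $|\lambda||g|^2\leq|t|$.

On the semialgebraic set where $g=0$ or $\partial\delta=0$, the function $\delta$ is bounded when $f$ is. So this set is disjoint from $W=\{\delta\geq(2+|f|^2)^e\}$ for some integer $e\geq1$. The function
$$
\frac{|f|^2\,\Vert\partial|g|^2\Vert}{|g|^4\,\Vert\partial\delta\Vert}
$$
is continuous and semialgebraic on the closed set $W$, so it has polynomial growth \cite[\S2.6]{BCR}. We choose $m$ such that it is at most $\delta^{m-1}$ on $W$. Then the last equation of $(**)$ cannot hold on $W$. Thus $(g_0,g)$ is bounded when $t$ is.

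Let us bound $|h|=|\lambda||g|$. This is clear if $|\lambda|\leq1$. If $g$ stays away from $0$, we use $|h|\leq|t|/|g|$. If $g$ is small, then $\Vert\partial|g|^2\Vert$ is at least a positive constant times $|g|$. So $(**)$ bounds $|\lambda|^2|g|$, which is $\geq|h|$ when $|\lambda|\geq1$. Finally $r^{\mu+1}=t-h\cdot g$ is bounded too.
\end{proof}

\section{Positivity}\label{secpos}
Let $P$ be a smooth projective surface with a normal crossing divisor $\Lambda$. Let $f$ be a regular function on a connected affine manifold $U$, and write $U_t=f^{-1}(t)$. We call a morphism $\Psi:U\to P$ an {\em escaping quotient} for $f$ if the following conditions hold.
\begin{enumerate}
\item[(a)] The map $(\Psi,f):U\to P\times\CC$ is dominant.
\item[(b)] For some $m\geq1$ there are nonzero $\sigma_0,\sigma_1,\sigma_2\in H^0(P,m(K_P+\Lambda))$, with $\sigma_1/\sigma_0$ and $\sigma_2/\sigma_0$ algebraically independent, such that the rational sections $\Psi^*\sigma_j$ of $(\Omega^2_U)^{\otimes m}$ are regular on $U-U_0$.
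\item[(c)] The set $\Psi(U_0)$ is not dense in $P$.
\end{enumerate}
No compactification of $U$ appears in these conditions.

\begin{poslem}
Let $T$ be a connected affine manifold of dimension $3$, and let $f:T\to\CC$ have an escaping quotient. Assume that $T_0$ is nonempty and contains no critical point. Let $\ov T\subset\PP^K\times\CC$ be a closed subvariety containing $T$ as a dense open set, with $f$ induced by the second projection. If $H\subset\PP^K$ is a general hypersurface of degree $7$, then for small $t\neq0$
$$
\chi(T_t-H)>\chi(T_0-H).
$$
\end{poslem}

\begin{proof}
We freely make base changes $t=\tau^e$ and shrink the $\tau$-line to a Zariski neighbourhood $B$ of $0$, keeping the names $T$ and $\ov T$. Then $T$ is affine and smooth over $B$. It remains connected, because $T_0$ is nonempty and reduced.

\medskip
{\em Step 1: a minimal model.} We apply semistable reduction, followed by the threefold log minimal model program over $\ov T$ (see \cite[ch.~7]{KM} and \cite{FA}). This gives a normal $\QQ$-factorial threefold $Y$ and a projective morphism $Y\to\ov T$, which is an isomorphism over $T$, with the following properties. The fibre $Y_0$ is reduced. If $D$ is the sum of the components of $Y-T$ which dominate $B$, then $(Y,D+Y_0)$ is divisorial log terminal (dlt) and $K_Y+D+Y_0$ is nef over $\ov T$.

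As $T$ is affine, $Y-T$ is a divisor. After shrinking $B$, it consists of $D$ and of certain components $E_1,\dots,E_r$ of $Y_0$.

Let $H_Y$ be the pull-back of $H$ and put $D'=D+H_Y$. Since $H$ is general, $(Y,D'+Y_0)$ is dlt. By the cone theorem, each $(K_Y+D+Y_0)$-negative extremal ray over $B$ contains a curve on which this divisor has degree $\geq-6$. Such a curve is not contracted in $\ov T$, so $H_Y$ has degree $\geq7$ on it. Hence $K_Y+D'+Y_0$ is nef over $B$.

Each $E_i$ is normal. Let $\Delta_i$ be the reduced curve cut on it by the other components of $D'+Y_0$, and put $E_i^\circ=E_i-\Delta_i$. The threefold $Y$ is smooth at the generic point of every curve of $E_i$. For curves of $\Delta_i$ this is part of the dlt property, and for the others it holds because $E_i$ is Cartier and regular there. Adjunction thus shows that $(E_i,\Delta_i)$ is dlt and that
$$
K_{E_i}+\Delta_i=(K_Y+D'+Y_0)_{|E_i}
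$$
is nef.

\medskip
{\em Step 2: the Euler characteristic.} For $y\in Y_0$, let $M_y$ be the Milnor fibre of $\tau$ at $y$, and put $e(y)=\chi(M_y-D')$. Since $Y\to B$ is proper,
$$
\chi(T_t-H)=\int_{Y_0}e\,d\chi.
$$
On $T_0-H$ we have $e=1$. At a point of $E_i^\circ$, the space $M_y$ is the Milnor fibre of a smoothing of a normal surface germ. It is connected, has the homotopy type of a $2$-dimensional complex, and has $b_1=0$ by \cite{GrS}. So $e\geq1$ on $E_i^\circ$, with equality outside a finite set.

Every other point $y$ lies on at least two components of $D'+Y_0$, and we claim that $e(y)=0$. If the divisor has normal crossings at $y$, then $M_y-D'$ has the homotopy type of $S^1$ or $S^1\times S^1$. This covers the points lying on three components.

Suppose that $y$ lies on exactly two components. They are $\QQ$-Cartier, so the germ $(Y,y)$ has a finite cover $(\wt Y,\wt y)$, \'etale over the smooth locus, on which their preimages $L_1,L_2$ are Cartier. The germ $\wt Y$ is Kawamata log terminal, hence Cohen--Macaulay. The curve $L_1\cap L_2$ is generically reduced, and therefore reduced. Its components are log canonical centres of the log canonical pair $(\wt Y,L_1+L_2)$. The point $\wt y$ is not such a centre, because $y$ is not one. Intersections of centres are unions of centres, and minimal centres are normal \cite[1.5, 1.6]{Kaw}. So $L_1\cap L_2$ is smooth.

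As this curve is defined by two equations, $\wt Y$ is smooth and $L_1+L_2$ has normal crossings. The preimage of $M_y-D'$ thus has Euler characteristic $0$. It is an unramified cover of $M_y-D'$, since the latter lies in the smooth variety $T$. This proves the claim, and we obtain
$$
\chi(T_t-H)-\chi(T_0-H)\geq\sum_i\chi(E_i^\circ).
$$

We now use the orbifold Bogomolov--Miyaoka--Yau inequality in the form \cite[th.~0.1]{Lan}. It states that $3e_{\rm orb}(E,\Delta)\geq(K_E+\Delta)^2$ for a projective log canonical surface pair such that a multiple of $K_E+\Delta$ is effective. It applies to $(E_i,\Delta_i)$, by abundance for surfaces \cite{FA}. For this dlt pair, the points of $\Delta_i$ contribute $0$ to $e_{\rm orb}$, and a quotient singularity $\CC^2/\Gamma$ on $E_i^\circ$ contributes $1/|\Gamma|$. Hence $e_{\rm orb}(E_i,\Delta_i)\leq\chi(E_i^\circ)$, and
$$
\chi(T_t-H)-\chi(T_0-H)\geq\frac13\sum_i(K_{E_i}+\Delta_i)^2.
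$$
All terms on the right are $\geq0$. It is now enough to find an $i$ for which $K_{E_i}+\Delta_i$ is big.

\medskip
{\em Step 3: a component of log general type.} By (a), the map $\Theta=(\Psi,\tau):T\to P\times B$ is dominant and generically finite. Replacing the $\sigma_j$ by powers, we may assume that $m(K_Y+D+Y_0)$ is Cartier. Put
$$
\omega_j=\Theta^*\bigl(\sigma_j\otimes(d\tau/\tau)^{\otimes m}\bigr).
$$
These $m$-canonical forms are pull-backs of logarithmic forms, so they have poles of order $\leq m$ along every prime divisor of $Y$. By (b) they are regular on $T-T_0$. Thus $\omega_j\in H^0(Y,m(K_Y+D+Y_0))$. Let $N_j$ be the divisor of zeros of this section, an effective Cartier divisor.

In the normalization of $P\times B$ in the field $\CC(T)$, choose a prime divisor lying over $P\times\{0\}$, and let $\nu$ be its valuation. By the logarithmic ramification formula, each $\omega_j$ has a pole of order exactly $m$ along $\nu$. If $\alpha\geq0$ is the log discrepancy of $\nu$ for the pair $(Y,D+Y_0)$, this means that
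$$
m\alpha+\nu(N_j)=0.
$$
So $\nu(N_j)=0$, and the centre $E\subset Y_0$ of $\nu$ is not contained in any $N_j$.

The functions $\omega_1/\omega_0$ and $\omega_2/\omega_0$ are therefore regular at the generic point of $E$. Their restrictions to $E$ are algebraically independent, because the residue field of $\nu$ contains $\CC(P)$. Hence $E$ is a component of $Y_0$, the divisor $(K_Y+D+Y_0)_{|E}$ is big, and $\Psi$ induces a dominant rational map from $E$ to $P$. By (c), $E$ does not meet $T_0$. It is thus one of the $E_i$, and $K_{E_i}+\Delta_i$ is big.
\end{proof}

\begin{prop}
Let $U$ be a connected affine manifold of dimension $n\geq4$. A function $f:U\to\CC$ which has an escaping quotient is not cohomologically tame.
\end{prop}

\begin{proof}
Suppose that $f$ is cohomologically tame with respect to $X$. As $\ov f$ is proper, we may regard $X$ as a closed subvariety of $\PP^K\times\CC$. The complex $\phi_{\ov f}(j_!\QQ_U)$ is supported on the finite set of critical points of $f$ in $U_0$. The fibre $U_0$ is nonempty, since otherwise the nearby fibres would have no cohomology with compact support.

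Let $T$ be the intersection of $U$ with a general linear subspace of codimension $n-3\geq1$ in $\PP^K$. By Bertini's theorem, $T$ is a connected affine manifold of dimension $3$, and $T_0$ is nonempty and contains no critical point of $f_{|T}$. The restriction of $\Psi$ is an escaping quotient for $f_{|T}$. Indeed (b) and (c) are inherited. A general fibre of $(\Psi,f)$ has dimension $n-3$ and meets the subspace transversally, which gives (a).

The subspace misses the critical points of $f$. It is transversal to a Whitney stratification of $X$ adapted to $X-U$ and to $\ov f^{-1}(0)$. Vanishing cycles commute with restriction to such a slice \cite[lemma 4.3.4]{Sch}. So the extension by zero of $\QQ_T$ has no vanishing cycles at all over $t=0$. The same holds for $\QQ_{T\cap H}$, if $H$ is a general hypersurface of degree $7$.

Taking proper direct images, we find that $\chi(T_t)=\chi(T_0)$ and $\chi(T_t\cap H)=\chi(T_0\cap H)$ for small $t$. This contradicts the positivity lemma.
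\end{proof}

\section{Proof of the theorem}\label{secproof}

\begin{prop}
The polynomial $F:\CC^5\to\CC$ has an escaping quotient.
\end{prop}

\begin{proof}
The four polynomials
$$
\ell_1=a^2,\qquad\ell_2=-b^3,\qquad\ell_3=-z,\qquad\ell_4=-zG
$$
on $\CC^4$ have sum $0$. They have no common zero, since $z=0$ implies $a=1$. So they define a morphism from $\CC^4$ to the plane $P=\{\sum\ell_i=0\}\subset\PP^3$. Let $\Psi:\CC^5\to P$ be its composition with $(w,s)\mapsto q=sw$, and let $\Lambda$ be the union of the four lines $\ell_i=0$.

The functions $a^2/z$ and $b^3/z$ of $q$ are algebraically independent and $F=G(q)/s$, which gives (a). On $F^{-1}(0)$ we have $G=sF=0$, hence $\ell_4=0$, which gives (c).

For $\{i,j,k,l\}=\{1,2,3,4\}$, the form
$$
\Omega_i=d\log(\ell_j/\ell_l)\wedge d\log(\ell_k/\ell_l)
$$
is well defined up to sign. It is a section of $K_P+\Lambda$, and $\Omega_j=\pm(\ell_j/\ell_i)\Omega_i$. We take $m=42$ and the three sections
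$$
\Omega_1^{21}\,\Omega_2^{14}\,\Omega_3^6\,\Omega_j=\pm\frac{\ell_1^{21}\ell_2^{14}\ell_3^6\ell_j}{\ell_i^{42}}\,\Omega_i^{42},\qquad j=1,3,4.
$$
Their ratios $\pm\ell_1/\ell_3$ and $\pm\ell_4/\ell_3$ are algebraically independent. We must check that their pull-backs have no pole along a prime divisor of $\CC^5$ not contained in $F^{-1}(0)$.

Away from $s=0$, it is enough to consider a prime divisor of $\CC^4-Z$. If no $\ell_i$ vanishes on it, there is no pole. Otherwise it is a component of $a=0$, $b=0$, $u=0$ or $v=0$. Choose $i$ such that $\ell_i$ does not vanish on it. The pull-back of $\Omega_i^{42}$ has a pole of order at most $42$. In the four cases, the numerator $\ell_1^{21}\ell_2^{14}\ell_3^6$ vanishes to order at least $2\cdot21$, $3\cdot14$, $7\cdot6$ and $8\cdot6$ respectively. So there is no pole.

The divisor $s=0$ is mapped to the point $o$, where $(a,b,z)=(3,2,1)$. Near $o$, each $\Omega_i$ is a holomorphic multiple of $\Omega_1=\pm\vartheta\wedge dG/G$, where $\vartheta=d\log(\ell_2/\ell_3)$ is holomorphic. On $\CC^5$ we have $dG/G=ds/s+dF/F$. The pull-back of $\vartheta$ is a combination of the forms $w_i\,ds+s\,dw_i$, so its exterior product with $ds/s$ is holomorphic. Hence there is no pole along $s=0$, and (b) holds.
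\end{proof}

\begin{proof}[End of the proof of the theorem]
The submersion $F$ has no critical point, and by the proposition of \S\ref{secM} the high levels of the proper function $\Phi$ are transversal to its fibres, locally uniformly in $t$. So $F$ is a locally trivial $C^\infty$ fibration over $\CC$, hence a trivial one. On $F^{-1}(0)$ the only critical point of $\Phi$ is the origin, which is a nondegenerate minimum. The fibre is therefore $\RR^8$, and (1) is proved.

For $\mu=0$, assertion (2) is the corollary of \S\ref{secM}. For $\mu\geq1$ we apply the last lemma of \S\ref{secM} to $F$ on $\CC^5\times\CC^k$. We take $g_0=w_1$ and let $g$ consist of all the other coordinates. This is allowed because $F=w_1$ on $s=0$.

If $\pi:U\to\CC^5$ is dominant, then $\dim U\geq5$ and $\Psi\circ\pi$ is an escaping quotient for $F\circ\pi$. So (3) follows from the proposition of \S\ref{secpos}.
\end{proof}

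\begin{rem}
For $\mu\geq1$, in the coordinates $(g,h',r)$ of \S\ref{secM}, our example is the member $f_1$ of the polynomial family
$$
f_\lambda=F\bigl(h'\cdot g+r^{\mu+1},w_2,w_3,w_4,\lambda s\bigr),\qquad\lambda\in\CC.
$$
Here $w_2,w_3,w_4,s$ are among the coordinates $g$. For $\lambda\neq0$, rescaling $s$ and its partner in $h'$ transforms $f_\lambda$ into $f_1$. On the other hand $f_0=h'\cdot g+r^{\mu+1}$ is tame in both senses. So cohomological tameness can be lost in a $\mu$-constant family of M-tame polynomials, even one which starts from a nondegenerate quadratic form. The semicontinuity theorem of \cite{NS} applies to this family, and shows that $f_1$ and $f_0$ have the same spectrum at infinity.
\end{rem}

\end{document}
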